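\documentclass[11pt]{article}

\usepackage[a4paper, hmargin=0.9in, top=1in, bottom=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hel}{H_{\mathrm{el}}}
\newcommand{\Hd}{H_{\mathrm{disl}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
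\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf\Large A short proof of orientational order\\[1mm]
for dislocation lines in three-dimensional solids}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Bauerschmidt, Conache, Heydenreich, Merkl, and Rolles proved that a mesoscopic
model of a solid with dislocation lines breaks its linearized rotational symmetry
at low temperature. We give a short, self-contained proof of their theorem, with
the same hypotheses and conclusion. An elementary induction and Cauchy's estimate
replace the cluster expansion, and the Cauchy--Schwarz inequality replaces the
dipole expansions.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

A crystal at positive temperature contains dislocations, and each of them distorts
the lattice at long distances. One would like to prove that distant parts of a cold
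crystal nevertheless have nearly the same orientation. The physical picture goes back
to Kosterlitz and Thouless \cite{KT}, Nelson and Halperin \cite{NH}, and Young \cite{Y},
who describe a two-dimensional solid by linear elasticity together with a gas of
vector-valued charges. In three dimensions these charges become closed lines.

Bauerschmidt, Conache, Heydenreich, Merkl, and Rolles \cite{BCHMR} formulated such a
model in three dimensions and proved long-range orientational order for it. Their
method is the one developed by Fr\"ohlich and Spencer \cite{FS} for the rotator model.
A Sine-Gordon transformation turns the lines into a polymer gas in a Gaussian field,
and a cluster expansion writes the logarithm of its partition sum as a series over
clusters of lines. The distortion caused by each cluster is then estimated by dipole
expansions of the elastic kernels. Giuliani and Theil \cite{GT} proved positional order
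in a related atomistic model, also by a cluster expansion, following \cite{FS} and
Kennedy and King \cite{KK}. Dario and Wu \cite{DW} use such an expansion to treat the
dual of the Villain model as a small perturbation of a Gaussian field.

The purpose of this note is to prove the theorem of \cite{BCHMR} without either
expansion. The starting point is that the series for the logarithm is needed only
to bound its Hessian, and that a bound in operator norm suffices. Such a bound follows
directly from an estimate of first derivatives in a complex field.

The tools have known origins. We keep from \cite{FS,BCHMR} the Sine-Gordon
transformation, the Peierls count, and the final symmetrization. Our formula for the
elastic minimizer is the Fourier transform of the one in \cite{BCHMR}. The induction in
Lemma~\ref{le:ratios} is Dobrushin's argument \cite{Dob}, in the site-by-site form that
Bissacot, Fern\'andez, and Procacci \cite[Section~3]{BFP} gave for the Gruber--Kunz
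criterion \cite{GK}. The idea of bounding the eigenvalues of a covariance matrix by
means of a zero-free region comes from work on Markov chain mixing by Alimohammadi,
Anari, Shiragur, and Vuong \cite{AASV} and by Chen, Liu, and Vigoda \cite{CLV}. Our
contribution is to apply this idea to the Sine-Gordon partition sum and to observe
that it reduces the theorem to an $\ell^2$ bound on the observable. No result of these
papers is assumed below.

\subsection{A linear model for dislocation lines}

We recall the model of \cite{BCHMR}. Throughout, $[3]=\{1,2,3\}$, and $|{\cdot}|$ is the
Euclidean norm of a vector, matrix, or tensor, or the cardinality of a set.

\paragraph{Elastic energy.}
Fix Lam\'e coefficients with $\mu>0$ and $\mu+3\lambda/2>0$, so that
$F(U)=\frac\lambda2(\tr U)^2+\mu|U|^2$ is positive definite on symmetric $3\times3$
matrices. A distortion field $w:\R^3\to\R^{3\times3}$ has elastic energy and Burgers
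vector density
\begin{equation}
\Hel(w)=\int_{\R^3}F\big(w(x)+w(x)^t\big)\,dx,\qquad
(d_1w)_{ijk}=\partial_iw_{jk}-\partial_jw_{ik}.
\end{equation}
Gradient fields $(\nabla u)_{jk}=\partial_ju_k$ satisfy $d_1\nabla u=0$.

\paragraph{Dislocation lines.}
Let $\Lambda$ be the edge set of a lattice graph in $\R^3$, the mesoscopic lattice.
Each edge $e$ is a segment of length $\ell_e$, oriented arbitrarily from $e_-$ to
$e_+=e_-+\ell_en_e$. Let $\Gamma\subset\R^3$ be the microscopic lattice of Burgers
vectors, and let $\eta=\min\{|\gamma|:\gamma\in\Gamma\setminus\{0\}\}$.

For a finite set of edges $E\Subset\Lambda$, with set of endpoints $V$, let
$\cI=\cI(E)$ consist of the currents $I\in\Gamma^E$ that obey Kirchhoff's law
\begin{equation}\label{eq:kirchhoff}
\sum_{e:\,e_+=v}I_e=\sum_{e:\,e_-=v}I_e,\qquad(v\in V).
\end{equation}
We write $I_{e,k}$ for the components of $I_e$, $\supp I=\{e:I_e\ne0\}$, and $V(I)$ for
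the set of endpoints of the edges in $\supp I$. We set $\|I\|_1=\sum_e|I_e|$ and
$\|I\|_2^2=\sum_e|I_e|^2$.

Currents are smoothed by a fixed form function $\varphi\in C_c^\infty(\R^3)$, which is
non-negative with total mass one and $\varphi(0)>0$. The Burgers vector density of
any $I\in(\R^3)^E$ is
\begin{equation}\label{eq:b}
b_{ijk}(I)=\sum_{e\in E}\sum_{l=1}^3\epsilon_{ijl}\,(n_e)_l\,I_{e,k}\,\varphi_e,
\qquad
\varphi_e(x)=\int_0^{\ell_e}\varphi(x-e_--sn_e)\,ds,
\end{equation}
where $\epsilon_{ijl}$ is the Levi-Civita symbol. We use only three properties of the
lattice $\Lambda$: its degrees are at most $D$, its edges have length at most $L$, and
each point of $\R^3$ lies in at most $N$ of the sets $\supp\varphi_e$, for some finite
$D,L,N$.

The local energy $\Hd:\cI\to[0,\infty]$ of the dislocations is subject to the
following conditions, with a constant $c>0$ independent of $E$.

\begin{assumption}\label{ass}
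For all $I,I'\in\cI$:
\begin{itemize}
\item Symmetry: $\Hd(-I)=\Hd(I)$.
\item Locality: $\Hd(0)=0$, and $\Hd(I+I')=\Hd(I)+\Hd(I')$ if $V(I)\cap V(I')=\emptyset$.
\item Lower bound: $\Hd(I)\ge c\|I\|_1$.
\end{itemize}
\end{assumption}

\subsection{Model and main result}

For $I\in\cI$, define the admissible distortions and their least energy by
\begin{equation}
\cA(I)=\{w\in C_c^\infty(\R^3,\R^{3\times3}):d_1w=b(I)\},\qquad
\Hel^*(I)=\inf_{w\in\cA(I)}\Hel(w).
\end{equation}
Adding a constant antisymmetric matrix to $w$ changes neither $\Hel(w)$ nor $d_1w$.
This is the linearized rotational symmetry, and compact support is the boundary
condition that breaks it. The Gibbs measure on $\cI(E)$ is
\begin{equation}
P_{\beta,E}(\{I\})=\frac1{Z_{\beta,E}}\,\ee^{-\beta(\Hel^*(I)+\Hd(I))},
\end{equation}
where $Z_{\beta,E}$ is the normalizing constant and $\ee^{-\infty}=0$. The observable
is the relaxed distortion $w^*$, which is characterized as follows.

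\begin{proposition}[{Convergence to the minimizer; \cite[Proposition 2]{BCHMR}}]
\label{pro:min}
For every $I\in\cI$ there is a unique smooth bounded field
$w^*(\cdot,I)\in L^2(\R^3,\R^{3\times3})$ which is the $L^2$ limit of every sequence
$w^n\in\cA(I)$ with $\Hel(w^n)\to\Hel^*(I)$.
\end{proposition}

As in \cite{BCHMR}, the constants $c_1,c_2,\dots$ and the threshold implicit in
``$\beta$ large enough'' depend only on $\Gamma$, $\Lambda$, $c$, and $\varphi$. In
particular, they do not depend on $E$, $\lambda$, or $\mu$.

\begin{theorem}[{Spontaneous breaking of linearized rotational symmetry;
\cite[Theorem 3]{BCHMR}}]\label{thm:main}
There is $c_1>0$ such that, for $\beta$ large enough and every $t\in\R$,
\begin{equation}\label{eq:main1}
\inf_{E\Subset\Lambda}\ \inf_{x,y\in\R^3}\ \min_{i,j\in[3]}
\EE_{P_{\beta,E}}\Big[\ee^{\ii t(w^*_{ij}(x,I)-w^*_{ij}(y,I))}\Big]
\ge\exp\Big\{-\frac{t^2}2\,\ee^{-c_1\beta}\Big\},
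\end{equation}
and
\begin{equation}\label{eq:main2}
\sup_{E\Subset\Lambda}\ \sup_{x,y\in\R^3}\ \max_{i,j\in[3]}
\var_{P_{\beta,E}}\big(w^*_{ij}(x,I)-w^*_{ij}(y,I)\big)\le\ee^{-c_1\beta}.
\end{equation}
\end{theorem}

The expectation in \eqref{eq:main1} is real by the symmetry $I\mapsto-I$. The proof
shows that any $c_1\in(0,c\eta)$ may be taken.

\paragraph{Discussion of the proof.}
The theorem is the combination of two inequalities,
\[
\EE_{P_{\beta,E}}\big[\ee^{\ii\scal\sigma I}\big]\ge\ee^{-\delta\|\sigma\|_2^2/2}
\quad\text{for all }\sigma\in(\R^3)^E,
\qquad\text{and}\qquad
|w^*(x,I)|\le \mathrm{const}\cdot\|I\|_2,
\]
with $\delta$ exponentially small in $\beta$. The first holds with any positive
semidefinite quadratic form in place of $\Hel^*$. The second uses no cancellation
along closed lines: the field of a single segment decays like the inverse square of
the distance, which is already square summable in three dimensions. This is why no
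dipole expansion appears.

\paragraph{Organization of the paper.}
Section~\ref{sec:min} computes $w^*$ and proves Proposition~\ref{pro:min}.
Section~\ref{sec:sums} proves the first inequality above. Section~\ref{sec:proof} proves
the second and deduces the theorem. Apart from basic real and complex analysis, the
only outside input is the Poincar\'e lemma with compact supports.

\section{Minimizing the elastic energy}\label{sec:min}

We use the unitary Fourier transform
$\hat f(p)=(2\pi)^{-3/2}\int\ee^{-\ii p\cdot x}f(x)\,dx$. For $p\ne0$ let $\nu=p/|p|$, viewed
as a column vector, and put $\theta=\lambda/(\lambda+2\mu)\in(-\frac12,1)$. Given
$I\in(\R^3)^E$ and $b=b(I)$, define the matrices
\begin{equation}\label{eq:M}
B_{jk}(p)=-\frac{\ii}{|p|^2}\sum_{i=1}^3p_i\,\hat b_{ijk}(p),\qquad
M(p)=B-\nu(B\nu)^t-\theta\,(\tr B)\,\nu\nu^t .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Mbound}
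|M(p)|\le(2+\sqrt3)\,|B(p)|\le 4\,|\hat b(p)|/|p|.
\end{equation}
We define $w^*=w^*(\cdot,I)$ by $\widehat{w^*}=M$. Since $\hat b$ decays rapidly and
$|p|^{-2}$ is locally integrable, $w^*$ is smooth, bounded, and square integrable. It is
real because $M(-p)=\overline{M(p)}$, and it is linear in $I$.

\begin{lemma}[Minimizer of the elastic energy]\label{le:min}
For $I\in\cI$, the field $w^*$ lies in the $L^2$ closure of $\cA(I)$, and
\begin{equation}\label{eq:coercive}
\Hel(w)\ge\Hel(w^*)+2\mu\|w-w^*\|_{L^2}^2,\qquad(w\in\cA(I)).
\end{equation}
\end{lemma}

\begin{proof}
Since $n_e\cdot\nabla\varphi_e=\varphi(\cdot-e_-)-\varphi(\cdot-e_+)$, Kirchhoff's law gives
\[
\partial_1b_{23k}+\partial_2b_{31k}+\partial_3b_{12k}
=\sum_{e\in E}I_{e,k}\,n_e\cdot\nabla\varphi_e=0 .
\]
By the Poincar\'e lemma with compact supports \cite[\S4]{BT}, every closed smooth
compactly supported $2$-form on $\R^3$ is the exterior derivative of a smooth compactly
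supported $1$-form. Applied for each $k$, this shows that $\cA(I)\ne\emptyset$.

Let $\cG$ be the closed subspace of fields $g\in L^2(\R^3,\R^{3\times3})$ such that
$\hat g=\nu a^t$ for some $a:\R^3\to\C^3$. It contains $\nabla u$ for all
$u\in C_c^\infty(\R^3,\R^3)$. These gradients are dense in $\cG$: if $g\in\cG$ is orthogonal
to all of them, then $\sum_j\partial_jg_{jk}=0$, so $a^t=\nu^t\hat g=0$.

Take $w\in\cA(I)$. Inserting $\hat b_{ijk}=\ii(p_i\hat w_{jk}-p_j\hat w_{ik})$ in
\eqref{eq:M} gives $B=\hat w-\nu\nu^t\hat w$. Hence $g:=w-w^*$ belongs to $\cG$, say
$\hat g=\nu a^t$. Choose test functions $u^n$ with $\nabla u^n\to g$ in $L^2$. Then
$w-\nabla u^n\in\cA(I)$ converges to $w^*$, which proves the first claim.

The symmetric bilinear form of $\Hel$ is $\scal{f}{g}_F=2\int\sum_{j,k}S(f)_{jk}\,g_{jk}\,dx$,
where $S(U)=\lambda(\tr U)\Id+\mu(U+U^t)$. By Plancherel's theorem,
\begin{equation}\label{eq:form}
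\scal{f}{g}_F=2\int_{\R^3}\big(\,\overline{S(\hat f)\nu}\,\big)^t a\,dp .
\end{equation}
From $\nu^tB=0$ we get $\tr M=(1-\theta)\tr B$ and $(M+M^t)\nu=-2\theta(\tr B)\nu$. Thus
\[
S(M)\nu=\big(\lambda(1-\theta)-2\mu\theta\big)(\tr B)\,\nu=0,
\qquad
S(\nu a^t)\nu=\mu a+(\lambda+\mu)(\nu^ta)\,\nu .
\]
By \eqref{eq:form}, the first identity gives $\scal{w^*}{g}_F=0$. Since $\lambda+\mu>0$,
the second gives $\scal gg_F\ge2\mu\|g\|_{L^2}^2$. Expanding $\Hel(w^*+g)$ yields
\eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:min}]
As $\Hel$ is continuous on $L^2$, Lemma~\ref{le:min} implies
\begin{equation}\label{eq:Hstar}
\Hel^*(I)=\Hel(w^*(\cdot,I)),\qquad(I\in\cI).
\end{equation}
By \eqref{eq:coercive}, every minimizing sequence converges to $w^*$ in $L^2$. Such
sequences exist, so this property determines the continuous function $w^*$.
\end{proof}

\section{Partition sums in a complex field}\label{sec:sums}

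In this section $E$ is fixed and non-empty, and $c\beta\ge4$.

\subsection{Sine-Gordon transformation}

For $\zeta\in(\C^3)^E$ and $A\subseteq V$, write $\scal\zeta I=\sum_{e,k}\zeta_{e,k}I_{e,k}$ and
\begin{equation}
K(I,\zeta)=\ee^{\ii\scal\zeta I-\beta\Hd(I)},\qquad
\cZ_A(\zeta)=\sum_{I\in\cI:\,V(I)\subseteq A}K(I,\zeta),\qquad \cZ=\cZ_V .
\end{equation}
We work in the tube $T=\{\zeta:|\im\zeta_{e,k}|\le1\text{ for all }e,k\}$, where
\begin{equation}\label{eq:Kbound}
|K(I,\zeta)|\le\ee^{-(c\beta-\sqrt3)\|I\|_1}.
\end{equation}
Since $c\beta>2\sqrt3$, the series converge absolutely and uniformly even on $2T$. They are
therefore holomorphic near $T$ and may be differentiated term by term. By symmetry of
$\Hd$, the function $\cZ$ is real and even on $(\R^3)^E$.

The right side of \eqref{eq:Hstar} is a positive semidefinite quadratic form on all of
$(\R^3)^E$. Hence there is a centered, possibly degenerate, Gaussian vector
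$\phi\in(\R^3)^E$ with $\bbE[\ee^{\ii\scal\phi I}]=\ee^{-\beta\Hel^*(I)}$ for $I\in\cI$.
Fubini's theorem gives
\begin{equation}\label{eq:SG}
\EE_{P_{\beta,E}}\big[\ee^{\ii\scal\sigma I}\big]
=\frac{\bbE[\cZ(\phi+\sigma)]}{\bbE[\cZ(\phi)]},\qquad(\sigma\in(\R^3)^E).
\end{equation}

\subsection{Partial partition sums}

For $v\in V$, let $\cJ_v$ be the set of $J\in\cI$ with connected support and $v\in V(J)$.

\begin{lemma}[Peierls argument]\label{le:peierls}
There is $c_2>0$ such that, for $\beta$ large enough, all $v\in V$, and all $\zeta\in T$,
\begin{equation}\label{eq:peierls}
\sum_{J\in\cJ_v}(1+\|J\|_1)\,2^{|V(J)|}\,|K(J,\zeta)|\ \le\ \delta:=c_2\,\ee^{-c\eta\beta}\ \le\ 1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Kbound}, $(1+\|J\|_1)|K(J,\zeta)|\le\ee^{-(c\beta-3)\|J\|_1}$. Put
\[
q=\sum_{\gamma\in\Gamma\setminus\{0\}}\ee^{-(c\beta-3)|\gamma|}
\le\ee^{-(c\beta-4)\eta}\sum_{\gamma\in\Gamma}\ee^{-|\gamma|}.
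\]
A connected set of $m$ edges touching $v$ has at most $2m$ endpoints. It is the trace of a
walk of $2m$ steps from $v$ (double each edge and take an Euler tour), so there are at
most $D^{2m}$ such sets. Summing over the non-zero values of $J$ on each edge, we bound the
sum in \eqref{eq:peierls} by $\sum_{m\ge1}(4D^2q)^m$. For large $\beta$ this is at most $8D^2q$.
\end{proof}

For the rest of the section, $\beta$ is so large that \eqref{eq:peierls} holds.

\begin{lemma}[Absence of zeros]\label{le:ratios}
On $T$ we have $\cZ\ne0$ and $|\partial\cZ/\partial\zeta_{e,k}|\le\delta|\cZ|$ for all $e\in E$, $k\in[3]$.
\end{lemma}

\begin{proof}
Fix $\zeta\in T$ and omit it from the notation. If $v\in V(I)$, let $J$ be the restriction
of $I$ to the component of $\supp I$ containing $v$. Both $J$ and $I'=I-J$ obey
\eqref{eq:kirchhoff}. This defines a bijection between the currents $I\in\cI$ with
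$v\in V(I)$ and the pairs $(J,I')\in\cJ_v\times\cI$ with $V(J)\cap V(I')=\emptyset$. By
locality, $K(I)=K(J)K(I')$. Therefore
\begin{align}
\cZ_A&=\cZ_{A\setminus\{v\}}+\sum_{J\in\cJ_v:\,V(J)\subseteq A}K(J)\,\cZ_{A\setminus V(J)},
&&(v\in A\subseteq V),\label{eq:rec}\\
\frac{\partial\cZ}{\partial\zeta_{e,k}}&=\ii\sum_{I\in\cI}I_{e,k}\,K(I)
=\ii\sum_{J\in\cJ_v}J_{e,k}\,K(J)\,\cZ_{V\setminus V(J)},
&&(v=e_-).\label{eq:der}
\end{align}
We show by induction on $|A|$ that
\begin{equation}\label{eq:ratio}
|\cZ_{A\setminus R}|\le2^{|R|}\,|\cZ_A|,\qquad(R\subseteq A\subseteq V).
\end{equation}
There is nothing to prove if $R=\emptyset$. Otherwise pick $v\in R$. The induction
hypothesis for $A\setminus\{v\}$ gives
$|\cZ_{A\setminus V(J)}|\le2^{|V(J)|-1}|\cZ_{A\setminus\{v\}}|$ in \eqref{eq:rec}. Hence, by
\eqref{eq:peierls},
\[
|\cZ_A|\ge\Big(1-\frac\delta2\Big)|\cZ_{A\setminus\{v\}}|
\ge\frac12\,|\cZ_{A\setminus\{v\}}|\ge2^{-|R|}\,|\cZ_{A\setminus R}|,
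\]
where the last step uses the induction hypothesis again. This proves \eqref{eq:ratio}.

Taking $R=A=V$ shows that $\cZ\ne0$, since $\cZ_\emptyset=1$. Inserting
$|\cZ_{V\setminus V(J)}|\le2^{|V(J)|}|\cZ|$ in \eqref{eq:der} and using \eqref{eq:peierls}
gives the bound on the derivative.
\end{proof}

\subsection{Gaussian lower bound for Fourier transforms}

\begin{lemma}[Gaussian lower bound]\label{le:gauss}
For every $\sigma\in(\R^3)^E$,
\begin{equation}
\EE_{P_{\beta,E}}\big[\ee^{\ii\scal\sigma I}\big]\ge\exp\Big\{-\frac\delta2\,\|\sigma\|_2^2\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
On $(\R^3)^E$ the function $\cZ$ is real and has no zeros, and $\cZ(0)\ge1$. It is thus
positive, and $f=\log\cZ$ is smooth there.

Let $\kappa$ be an eigenvalue of the Hessian of $f$ at a point $\xi\in(\R^3)^E$. Choose a real
eigenvector $h$, scaled so that all its coordinates lie in $[-1,1]$ and $h_\alpha=1$ for some
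$\alpha\in E\times[3]$. Then $\xi+zh\in T$ for all complex $z$ with $|z|\le1$. By
Lemma~\ref{le:ratios}, the function
\[
G(z)=\frac{\partial_\alpha\cZ(\xi+zh)}{\cZ(\xi+zh)}
\]
is holomorphic and bounded by $\delta$ in the unit disc. For real $z$ it equals
$\partial_\alpha f(\xi+zh)$, so $G'(0)=\kappa h_\alpha=\kappa$. Cauchy's estimate gives
$|\kappa|\le\delta$.

The Hessian is symmetric, so its operator norm is at most $\delta$ at every point. By
Taylor's formula, $f(\phi+\sigma)+f(\phi-\sigma)\ge2f(\phi)-\delta\|\sigma\|_2^2$. Convexity of
the exponential then gives
\[
\tfrac12\big(\cZ(\phi+\sigma)+\cZ(\phi-\sigma)\big)\ge\ee^{-\delta\|\sigma\|_2^2/2}\,\cZ(\phi).
\]
The two terms on the left have the same expectation, because $\cZ$ is even and $-\phi$ has
the law of $\phi$. Taking expectations and using \eqref{eq:SG} proves the lemma.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

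\subsection{Bounding the observable}

\begin{lemma}[Bounding the observable]\label{le:obs}
There is $c_3>0$ such that $|w^*(x,I)|\le c_3\|I\|_2$ for all $E\Subset\Lambda$,
$I\in(\R^3)^E$, and $x\in\R^3$.
\end{lemma}

\begin{proof}
Write $\|b\|_{H^1}^2=\int(1+|p|^2)|\hat b|^2\,dp=\int(|b|^2+|\nabla b|^2)\,dx$. Fourier
inversion, \eqref{eq:Mbound}, and the Cauchy--Schwarz inequality give
\[
|w^*(x,I)|\le\frac4{(2\pi)^{3/2}}\int_{\R^3}\frac{|\hat b(p)|}{|p|}\,dp
\le\frac4{(2\pi)^{3/2}}\bigg(\int_{\R^3}\frac{dp}{|p|^2(1+|p|^2)}\bigg)^{1/2}\|b\|_{H^1}
=\frac2{\sqrt\pi}\,\|b\|_{H^1}.
\]
At each point, at most $N$ edges contribute to the sum \eqref{eq:b} or to its gradient.
Moreover, $\sum_{i,j}(\sum_l\epsilon_{ijl}(n_e)_l)^2=2$ and
$\|\varphi_e\|_{H^1}\le L\|\varphi\|_{H^1}$. Consequently,
\[
\|b\|_{H^1}^2\le N\sum_{e\in E}2\,|I_e|^2\,\|\varphi_e\|_{H^1}^2
\le2NL^2\,\|\varphi\|_{H^1}^2\,\|I\|_2^2.\qedhere
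\]
\end{proof}

\subsection{Identifying long-range order}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c_1\in(0,c\eta)$. Take $E\Subset\Lambda$, $x,y\in\R^3$, and $i,j\in[3]$; the case
$E=\emptyset$ is trivial. By Lemma~\ref{le:obs}, the linear functional
$X(I)=w^*_{ij}(x,I)-w^*_{ij}(y,I)$ on $(\R^3)^E$ has norm at most $2c_3$. Thus
$X(I)=\scal\sigma I$ with $\|\sigma\|_2\le2c_3$. Lemma~\ref{le:gauss}, applied to $t\sigma$,
yields
\[
\EE_{P_{\beta,E}}\big[\ee^{\ii tX}\big]
\ge\exp\Big\{-\frac{t^2}2\cdot4c_2c_3^2\,\ee^{-c\eta\beta}\Big\}
\ge\exp\Big\{-\frac{t^2}2\,\ee^{-c_1\beta}\Big\}
\]
for $\beta$ large enough. This is \eqref{eq:main1}. Finally, by Fatou's lemma,
\[
\var_{P_{\beta,E}}(X)\le\EE_{P_{\beta,E}}[X^2]
\le\liminf_{t\to0}\frac2{t^2}\,\EE_{P_{\beta,E}}[1-\cos(tX)]\le\ee^{-c_1\beta},
\]
which is \eqref{eq:main2}.
\end{proof}

\end{document}
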